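\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\flow}{\operatorname{flow}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{The flow conditions that guarantee a linear network code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider directed acyclic networks with unit capacity edges in which any number of terminals request linear functions of independent sources. We determine exactly which lower bounds on the flows from sets of sources to each terminal guarantee a scalar linear solution. Apart from one exception, such bounds suffice if and only if a random linear code already lets every terminal decode each source that its request involves. The exception is the sum of two unit-entropy sources. In particular, the number of edge disjoint paths per source-terminal pair that guarantees a scalar linear code for the sum of $m\geq 3$ unit-entropy sources is exactly $m$. For sources of entropy $r\geq 2$ it is exactly $mr$. This answers, for scalar linear codes and an unrestricted number of terminals, two questions of Ramamoorthy and Langberg. The threshold $m$ also holds for differentiable nonlinear codes over the reals. For arbitrary block codes we show that $(1/4-o(1))m$ paths are needed, already with $m$ terminals.
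\end{abstract}

\begin{IEEEkeywords}
network coding, function computation, sum-networks, max-flow min-cut, random linear codes.
\end{IEEEkeywords}

\section{Introduction}

We study how much connectivity a network must have before its terminals are sure to be able to compute what they want. The sources are independent, the links are noiseless and have unit capacity, and the topology is an arbitrary directed acyclic graph. Each terminal requests some linear functions of the sources, such as their sum or a subset of the messages. We ask which lower bounds on the maximum flows into each terminal guarantee that all requests can be served, whatever the rest of the network looks like.

Two such guarantees hold for any number of terminals. The first is the multicast theorem \cite{al,lc,km,ho}: if the flow from every set of sources to every terminal is at least the entropy of that set, then a random linear code delivers all the sources. The second is due to Ramamoorthy \cite{ram,rl}: the sum of two unit-entropy sources can be delivered as soon as every source has one path to every terminal. This is half the connectivity that is needed to guarantee delivery of the two sources themselves.

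The second result suggests that computing should generally need less connectivity than communicating. Ramamoorthy and Langberg \cite{rl} found further evidence, by showing that two edge disjoint paths per pair suffice for three sources and three terminals. They left open the case of more sources and terminals, and the case of sources with higher entropy.

In this work we show that, for scalar linear codes, the two-source theorem stands alone. Every other flow guarantee that holds for an arbitrary number of terminals is already met by random linear coding.

\subsection{Main Contributions}
Suppose that source $s_i$ observes $r_i$ symbols, $i=1,\dots,m$. For a set $A$ of sources let $r(A)=\sum_{i\in A}r_i$. The terminals fall into finitely many classes. A terminal of class $k$ has a given linear request, and is promised a flow of at least $\lambda_k(A)$ from each set $A$. Symbols on which no request depends are discarded. Our results are the following.
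\begin{itemize}
\item[i)] {\it Characterization of all sufficient flow conditions.}\\
The promises guarantee a scalar linear solution in every network if and only if
\[ \lambda_k(A)\geq r(A) \]
for every class $k$ and every set $A$ that contains a source on which the request of class $k$ depends. The only exception arises when there are two sources of one symbol each and all terminals request the same weighted sum (Theorem~\ref{thm:main}).
\item[ii)] {\it The exact connectivity needed for the sum.}\\
For $m$ sources of entropy $r$, the least number of edge disjoint paths per source-terminal pair that guarantees a scalar linear solution is $mr$, unless $(m,r)=(2,1)$. A single network with $mr-1$ paths per pair is unsolvable over all fields (Corollary~\ref{cor:sum}).
\item[iii)] {\it Codes that are not scalar linear.}\\
Over the reals, $m$ paths are necessary and sufficient for computing any differentiable function of $m\geq3$ sources by differentiable codes, provided that at some point none of its partial derivatives vanishes (Corollary~\ref{cor:smooth}). For arbitrary block codes, the sum of $m$ sources at $n$ terminals needs between $(1/4-o(1))\min(m,n)$ and $\min(m,n)$ paths (Proposition~\ref{prop:block}). We do not determine the exact threshold for block codes.
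\end{itemize}

Section~\ref{sec:back} reviews earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:suff} describes the two sufficient conditions, and Section~\ref{sec:main} proves that there are no others. Section~\ref{sec:other} treats more general codes, and Section~\ref{sec:disc} lists open questions.

\section{Background and Related Work}
\label{sec:back}

Ahlswede et al.\ \cite{al} proved that flow conditions characterize multicast, and Li et al.\ \cite{lc} showed that linear codes suffice. Koetter and M\'edard \cite{km} expressed linear solvability as a system of polynomial equations, and Ho et al.\ \cite{ho} showed that random coefficients solve the multicast problem. Our Lemma~\ref{lem:random} is a direct application of these works.

For the sum, Ramamoorthy \cite{ram} settled the case of two sources or two terminals. Ramamoorthy and Langberg \cite{rl} showed that with three sources and three terminals one path per pair is not enough, while two paths are. They also gave a network with two sources of entropy two, and two paths per pair, that has no scalar linear solution. Shenvi and Dey \cite{sd} characterized the solvable networks with three sources and three terminals, and Song et al.\ \cite{song} treated a subclass of the networks with three sources and more terminals. Rai and Dey \cite{rd} showed that sum-networks can simulate multiple unicast, and that reversing a sum-network preserves linear solvability.

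The works closest to ours concern the connectivity needed by larger sum-networks. Rai, Dey and Shenvi \cite{rds} bounded the capacity in terms of the minimum cut. They listed as unknown what a minimum cut larger than one implies for solvability, beyond the cases above. Rai and Das \cite{raidas} showed that a minimum cut of two does not guarantee solvability in general. Tripathy and Ramamoorthy \cite{tr} showed that no constant does, when the numbers of sources and terminals grow. These results do not identify the threshold for a given number of sources.

For general linear functions and a single terminal, Appuswamy and Franceschetti \cite{af} studied when the cut-set condition is sufficient for scalar linear codes. We allow any number of terminals, different requests, and flow promises of any size.

Our construction places a terminal at every admissible set of edges, as in the combination networks of multicast coding \cite{ny}. Its edges are indexed by formal terms. Riis and Gadouleau \cite{rg} also describe networks by terms, and they linearize nonlinear solutions in the way we do in Corollary~\ref{cor:smooth}.

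\section{Network coding model}
\label{sec:model}

A network is a finite directed acyclic multigraph with sources $s_1,\dots,s_m$, which have no incoming edges, and terminals, which have no outgoing edges. We write $[m]=\{1,\dots,m\}$. For $A\subseteq[m]$ and a terminal $t$, let $\flow(A,t)$ be the largest number of edge disjoint paths from $\{s_i:i\in A\}$ to $t$.

Fix a field $F$. Source $s_i$ observes a vector $X_i$ of $r_i$ symbols, and every edge carries one symbol. In a {\em scalar linear code}, an edge leaving $s_i$ carries a linear combination of the symbols of $X_i$. Any other edge carries a linear combination of the symbols entering its tail. The code may use any extension field $K$ of $F$.

Each edge thus has a coding vector, which is a row vector in $W=K^{r_1}\oplus\dots\oplus K^{r_m}$. Let $W_A\subseteq W$ consist of the vectors that vanish outside the blocks indexed by $A$, and let $\pi_A$ be the projection onto $W_A$. For a column vector $x$ of the same length, $x_A$ is obtained by setting the blocks outside $A$ to zero, so that $\pi_A(v)x=vx_A$. We write $W_i,\pi_i,x_i$ when $A=\{i\}$. For a subspace $V$, the equation $Vx=0$ means that $vx=0$ for all $v\in V$.

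A {\em request} is a nonzero subspace of $W$ spanned by vectors with entries in $F$. A code is a {\em solution} if the request of each terminal lies in the span of the coding vectors entering it.

\begin{definition}
{\it Specification.} A specification is a finite list of pairs $(D_k,\lambda_k)$, called classes. Here $D_k$ is a request, and $\lambda_k$ is a nondecreasing integer function on the subsets of $[m]$ with $\lambda_k(\emptyset)=0$. A network {\em meets} the specification if each terminal $t$ belongs to a class $k$, meaning that it requests $D_k$ and that
\[ \flow(A,t)\geq\lambda_k(A)\quad\text{for all }A\subseteq[m]. \]
The specification is {\em sufficient} if every network that meets it has a scalar linear solution.
\end{definition}

Since $\flow(A,t)$ is nondecreasing in $A$, nothing is lost by taking $\lambda_k$ nondecreasing. The promise of $\lambda$ edge disjoint paths per source-terminal pair corresponds to $\lambda_k(A)=\lambda$ for all nonempty $A$.

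Let $D=\sum_k D_k$. We assume throughout that
\begin{equation}
\label{eq:norm}
\pi_i(D)=W_i\neq0\quad\text{for all }i\in[m].
\end{equation}
This is only a normalization. After a change of basis at $s_i$, the requests involve just $\dim\pi_i(D)$ of its symbols, and the others can be deleted without affecting solvability. A source with no symbols left is discarded, together with the promises on sets containing it, as these can be met by direct edges that carry nothing. Note that \eqref{eq:norm} gives
\begin{equation}
\label{eq:inj}
Dx_i=0\ \Longrightarrow\ x_i=0 .
\end{equation}

\section{Two sufficient conditions}
\label{sec:suff}

Call source $i$ {\em relevant} to class $k$ if $\pi_i(D_k)\neq0$.

\begin{definition}
{\it Random coding condition.} A specification satisfies the random coding condition if $\lambda_k(A)\geq r(A)$ whenever $A$ contains a source relevant to class $k$.
\end{definition}

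\begin{lemma}
\label{lem:random}
Suppose that a network meets a specification that satisfies the random coding condition. If the coefficients of a linear code are drawn at random from a large enough subset of a field, then with high probability every terminal recovers all the sources relevant to its class.
\end{lemma}
\begin{IEEEproof}
Fix a terminal $t$. Let $I$ be its set of relevant sources and let $J=[m]\setminus I$. For $C\subseteq[m]$ put
\[ \rho(C)=\min_{A\subseteq C}\big(\flow(A,t)+r(C\setminus A)\big). \]
This is the minimum cut between $t$ and a new node joined by $r_i$ edges to each $s_i$, $i\in C$. Let $M$ be the matrix whose rows are the coding vectors entering $t$. For every code, the columns of $M$ that belong to $J$ have rank at most $\rho(J)$.

Routing along edge disjoint paths makes the rank of $M$ equal to $\rho([m])$. Hence some minor of that size is a nonzero polynomial in the coefficients. With high probability these minors are nonzero for all terminals at once.

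In the minimum defining $\rho([m])$, a set $A$ that meets $I$ gives a value of at least $r([m])$, which is the value at $A=\emptyset$. So the minimum is attained at a subset of $J$, and $\rho([m])=r(I)+\rho(J)$. The $r(I)$ columns that belong to $I$ are therefore linearly independent modulo the other columns. Thus $t$ recovers $X_i$ for all $i\in I$.
\end{IEEEproof}

Call a specification {\em exceptional} if $m=2$, $r_1=r_2=1$ and $\dim D=1$. By \eqref{eq:norm}, all terminals then request $aX_1+bX_2$ for fixed nonzero $a$ and $b$.

\begin{lemma}[\cite{ram}; {\cite[Theorem~1]{rl}}]
\label{lem:two}
An exceptional specification is sufficient if and only if $\lambda_k(\{1\})\geq1$ and $\lambda_k(\{2\})\geq1$ for all $k$.
\end{lemma}

In the code behind Lemma~\ref{lem:two}, each edge carries the sum of those terms $aX_1$, $bX_2$ whose sources can reach it.

\section{Insufficiency of all other flow conditions}
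\label{sec:main}

We can now state our main result.

\begin{theorem}
\label{thm:main}
A specification that is not exceptional is sufficient if and only if it satisfies the random coding condition.
\end{theorem}

\begin{corollary}
\label{cor:sum}
Suppose that $m$ sources observe $r$ symbols each, where $(m,r)\neq(2,1)$, and that all terminals request $X_1+\dots+X_m$. Every network with $mr$ edge disjoint paths per source-terminal pair has a scalar linear solution. There is a network with $mr-1$ edge disjoint paths per pair that has no scalar linear solution over any field.
\end{corollary}

\begin{remark}
In particular, the two paths that suffice for three sources and three terminals \cite{rl} do not guarantee a scalar linear solution for three sources and many terminals. By reversing the edges \cite{rd}, the threshold for $n$ terminals and arbitrarily many sources is exactly $nr$, unless $(n,r)=(2,1)$.
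\end{remark}

In view of Lemma~\ref{lem:random}, it remains to show that a sufficient specification that violates the random coding condition is exceptional. The proof has four steps.

First, we build one infinite network that contains all ways of merging edges in pairs, and show that it inherits a solution from its finite parts. Second, we show that merging two suitably chosen infinite families of edges loses at most one dimension, and that overlapping merges keep these losses from accumulating. So the code can hide at most one direction of the source space. Third, we show that a violation of the random coding condition forces the code to hide one fixed direction $x$ on all merged edges fed by a certain set of sources. Finally, such an edge must discard any input that reveals $x$. This yields a terminal that has many disjoint paths from every source but receives only one symbol.

\subsection{The network}
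\label{sec:net}

Let $\Lambda\geq1$ be an integer with $\Lambda\geq\lambda_k([m])$ for all $k$.

\begin{definition}
{\it Gates.} Each pair $(i,n)$ with $i\in[m]$ and $n\geq1$ is a gate, called a {\em leaf} of source $i$. If $g$ and $h$ are gates, then so is the formal expression $g*h$. The {\em label} $\lab(g)\subseteq[m]$ is the set of sources whose leaves occur in $g$. Two gates are {\em disjoint} if no leaf occurs in both.
\end{definition}

The infinite network $\mathcal G$ has an edge $(u_g\to v_g)$ for each gate $g$. If $g$ is a leaf of source $i$, then $u_g=s_i$. The node $u_{g*h}$ has one incoming edge from $v_g$ and one from $v_h$.

If a leaf $z$ of source $i$ occurs in $g$, there is a path from $s_i$ to $v_g$ that passes only through gates that occur in $g$ and contain $z$. Hence pairwise disjoint gates whose labels contain $i$ are reached from $s_i$ by edge disjoint paths.

For each class $k$, finite set of gates $G$ and set $B\subseteq[m]$, consider a node $t(k,G,B)$. It has one incoming edge from each $v_g$ with $g\in G$, and $\Lambda$ parallel incoming edges from each $s_i$ with $i\notin B$. We include it in $\mathcal G$, as a terminal requesting $D_k$, if and only if it satisfies the flow promises of class $k$. Every node of $\mathcal G$ has finitely many ancestors.

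\begin{claim}
\label{claim:compact}
If the specification is sufficient, then $\mathcal G$ has a scalar linear solution over some extension field $K$ of $F$.
\end{claim}
\begin{IEEEproof}
Introduce an unknown for each encoding and decoding coefficient. As in \cite{km}, each terminal imposes finitely many polynomial equations over $F$ on the unknowns. Any finite set of terminals, together with their ancestors and the sources, forms a finite network that meets the specification. So every finite set of these equations has a common solution in some extension of $F$.

It follows that the ideal generated by all the equations does not contain $1$, and so lies in a maximal ideal. The quotient of the polynomial ring by this maximal ideal is a field $K\supseteq F$, in which the images of the unknowns satisfy all the equations.
\end{IEEEproof}

Fix such a solution for the rest of the proof, and let $\beta_g$ be the coding vector of $(u_g\to v_g)$. Every edge leaving $v_g$ carries a multiple of $\beta_g$. Therefore
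\begin{equation}
\label{eq:local}
\beta_g\in W_{\lab(g)},\qquad \beta_{g*h}\in\spn\{\beta_g,\beta_h\},
\end{equation}
and for each terminal $t(k,G,B)$ of $\mathcal G$,
\begin{equation}
\label{eq:decode}
\pi_B(D_k)\subseteq\spn\{\pi_B(\beta_g):g\in G\}.
\end{equation}

\subsection{Generic sequences}

\begin{definition}
{\it Generic sequence.} A {\em $B$-sequence} is an infinite sequence of pairwise disjoint gates with label $B$. It is {\em generic with space $V$} if all its coding vectors lie in the subspace $V$, and each proper subspace of $V$ contains the coding vectors of only finitely many terms.
\end{definition}

Every $B$-sequence has a generic subsequence. Indeed, take a subspace of least dimension that contains the coding vectors of infinitely many terms, and keep those terms. In a generic $B$-sequence with space $V$, the coding vectors of any infinite set of terms span $V$. In particular, $V\subseteq W_B$.

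\begin{claim}
\label{claim:contain}
Let $V$ and $V'$ be the spaces of a generic $B$-sequence and a generic $B'$-sequence. Then $\pi_B(D)\subseteq V$ and $\pi_{B\cup B'}(D)\subseteq V+V'$.
\end{claim}
\begin{IEEEproof}
Let $G$ consist of $\Lambda$ terms from each sequence. Every source has $\Lambda$ edge disjoint paths to $t(k,G,B\cup B')$, so this node is a terminal for every $k$. The second inclusion follows from \eqref{eq:decode}. The first is the case in which the two sequences coincide.
\end{IEEEproof}

\begin{claim}
\label{claim:merge}
In the setting of Claim~\ref{claim:contain}, suppose that neither of $B$, $B'$ contains the other. Then there is a generic $(B\cup B')$-sequence whose space $U$ satisfies
\[ \dim U\geq\dim(V+V')-1 . \]
\end{claim}
\begin{IEEEproof}
Let $(g_p)$ and $(h_q)$ be the two sequences. For $p<q$ let $\gamma(p,q)$ be the coding vector of $g_p*h_q$. Choose a subspace $U$ of least dimension for which there is an infinite index set $I$ with $\gamma(p,q)\in U$ for all $p<q$ in $I$. It has the following property.

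\smallskip
$(\ast)$ {\it For any finite list of proper subspaces of $U$, there is an infinite $I'\subseteq I$ such that $\gamma(p,q)$ lies in none of them, for all $p<q$ in $I'$.}
\smallskip

To see this, color each pair $p<q$ in $I$ by the first subspace on the list that contains $\gamma(p,q)$, and use one further color if there is none. Ramsey's theorem \cite{ramsey} states that when the pairs of an infinite set are colored with finitely many colors, some infinite subset has all its pairs of one color. By the minimality of $U$, this must be the further color.

We now choose gates $c_1,c_2,\dots$ one at a time. To choose $c_n$, apply $(\ast)$ to those proper subspaces of $U$ that are spanned by subsets of $\{\beta_{c_1},\dots,\beta_{c_{n-1}}\}$. Let $c_n=g_p*h_q$, where $p<q$ in $I'$ are so large that $c_n$ is disjoint from $c_1,\dots,c_{n-1}$. This is possible because each leaf occurs in at most one $g_p$ and at most one $h_q$. By construction, the vectors $\beta_{c_n}$ that lie in any one proper subspace of $U$ are linearly independent, so there are finitely many such terms. Thus $(c_n)$ is a generic $(B\cup B')$-sequence with space $U$.

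By Claim~\ref{claim:contain} and \eqref{eq:norm}, $\pi_i(U)\neq0$ for all $i\in B\cup B'$. Since $V\subseteq W_B$ and $V'\subseteq W_{B'}$, both $U\cap V$ and $U\cap V'$ are proper subspaces of $U$. Apply $(\ast)$ to these two. For $p<q$ in the resulting set $I'$, \eqref{eq:local} gives
\[ \gamma(p,q)=a\beta_{g_p}+b\beta_{h_q}\in U , \]
and $a,b\neq0$ because $\gamma(p,q)$ lies in neither $V$ nor $V'$. Hence $\beta_{g_p}$ and $\beta_{h_q}$ span the same subspace of the quotient $W/U$.

Any two indices $p,p'\in I'$ can be compared with a common larger $q\in I'$. So this subspace, which has dimension at most one, is the same for all $p<q$ in $I'$. The vectors $\beta_{g_p}$ and $\beta_{h_q}$ involved span $V+V'$. Therefore the image of $V+V'$ in $W/U$ has dimension at most one.
\end{IEEEproof}

Applying Claim~\ref{claim:merge} once per source could lose $m-1$ dimensions. The next lemma recovers the lost dimension before each merge.

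\begin{lemma}
\label{lem:large}
For every nonempty $B\subseteq[m]$ there is a generic $B$-sequence whose space has dimension at least $r(B)-1$.
\end{lemma}
\begin{IEEEproof}
We use induction on $|B|$. If $B=\{i\}$, take a generic subsequence of the leaves of source $i$. Its space is $W_i$, by Claim~\ref{claim:contain} and \eqref{eq:norm}.

Let $|B|\geq2$. For each $i\in B$, let $V_i$ be the space of a generic $(B\setminus\{i\})$-sequence given by the induction hypothesis. Then
\[ N_i=\{x:\ x=x_{B\setminus\{i\}},\ V_ix=0\} \]
has dimension at most one.

Suppose that $V_i+V_j\neq W_B$ for some $i\neq j$. Then there is a nonzero $x=x_B$ with $V_ix=V_jx=0$. Claim~\ref{claim:contain} applied to $V_i+V_j$ gives $Dx=0$, and applied to $V_i$ it gives $Dx_{B\setminus\{i\}}=0$. Subtracting, we get $Dx_i=0$, so $x_i=0$ by \eqref{eq:inj}. In the same way $x_j=0$. Hence $N_i=N_j=\spn\{x\}$.

If this held for every pair $i\neq j$ in $B$, all the $N_i$ would be the same line. A vector $x=x_B$ spanning it would have $x_i=0$ for every $i\in B$, which is impossible. So $V_i+V_j=W_B$ for some $i\neq j$, and Claim~\ref{claim:merge} gives the required sequence.
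\end{IEEEproof}

\subsection{A hidden direction}

From now on suppose that the random coding condition fails. Fix a class $k$ and a set $A$ such that
\[ \pi_A(D_k)\neq0,\qquad \lambda_k(A)\leq\ell:=r(A)-1 . \]
Let $(e_n)$ be a generic $A$-sequence given by Lemma~\ref{lem:large}. Its space $V$ has dimension at least $\ell$.

\begin{lemma}
\label{lem:hidden}
We have $\dim V=\ell$. Moreover, there is a nonzero $x=x_A$ such that $\beta_gx=0$ for every gate $g$ whose label contains $A$.
\end{lemma}
\begin{IEEEproof}
Fix a nonzero $w\in\pi_A(D_k)$. By Claim~\ref{claim:contain}, $w\in V$.

Let $G$ be any set of $\ell$ pairwise disjoint gates whose labels contain $A$. The flow to $t(k,G,A)$ is at least $\ell\geq\lambda_k(A)$ from each nonempty subset of $A$, and at least $\Lambda$ from each set not contained in $A$. So this node is a terminal, and \eqref{eq:decode} gives
\begin{equation}
\label{eq:w}
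w\in\spn\{\pi_A(\beta_g):g\in G\}.
\end{equation}

For any $0\leq j<\dim V$ we can pick $j$ terms of $(e_n)$, all disjoint from any prescribed gate, whose coding vectors together with $w$ are linearly independent. Indeed, at each step only finitely many terms are excluded, because the sequence is generic and its terms are pairwise disjoint. If $\dim V>\ell$, the choice $j=\ell$ contradicts \eqref{eq:w}. So $\dim V=\ell$, and $\ell\geq1$ because $w\in V$.

Since $\dim W_A=\ell+1$, there is a nonzero $x=x_A$ with $Vx=0$. Let $g$ be a gate whose label contains $A$. Pick $\ell-1$ terms as above, disjoint from $g$, and let $V_0\subseteq V$ be the span of their coding vectors. By \eqref{eq:w}, $w$ lies in $V_0+\spn\{\pi_A(\beta_g)\}$, while $w\notin V_0$. Hence
\[ \pi_A(\beta_g)\in V_0+\spn\{w\}\subseteq V , \]
and $\beta_gx=\pi_A(\beta_g)x=0$.
\end{IEEEproof}

\subsection{Paths that carry nothing new}

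\begin{lemma}
\label{lem:absorb}
Every gate $e$ with label $A$ satisfies $D\subseteq\spn\{\beta_e\}$.
\end{lemma}
\begin{IEEEproof}
Let $x$ be given by Lemma~\ref{lem:hidden}, and fix $i_0\in A$ with $x_{i_0}\neq0$. For each $i\in[m]$ put
\[ B_i=\begin{cases}\{i\}&\text{if }x_i\neq0,\\ \{i,i_0\}&\text{if }x_i=0.\end{cases} \]
In both cases $x_{B_i}$ has exactly one nonzero block, so $Dx_{B_i}\neq0$ by \eqref{eq:inj}. By Claim~\ref{claim:contain}, the space of a generic $B_i$-sequence does not annihilate $x$. Hence all but finitely many terms $f$ of such a sequence have $\beta_fx\neq0$.

We can therefore choose gates $f_{i,n}$, for $i\in[m]$ and $1\leq n\leq\Lambda$, that are disjoint from each other and from $e$, and satisfy
\[ i\in\lab(f_{i,n}),\qquad \beta_{f_{i,n}}x\neq0 . \]
Define $\Lambda$ chains of gates by
\[ c_{0,n}=e,\qquad c_{i,n}=c_{i-1,n}*f_{i,n}\quad(i=1,\dots,m). \]
The label of each $c_{i,n}$ contains $A$, so its coding vector annihilates $x$. By \eqref{eq:local},
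\[ \beta_{c_{i,n}}=a\beta_{c_{i-1,n}}+b\beta_{f_{i,n}} \]
for some $a,b\in K$. Multiplying by $x$ shows that $b=0$. By induction on $i$, every $\beta_{c_{m,n}}$ is a multiple of $\beta_e$.

Let $G=\{c_{m,1},\dots,c_{m,\Lambda}\}$. Fix a source $i$, and for each $n$ choose a leaf $z_n$ of source $i$ that occurs in $f_{i,n}$. There is a path from $s_i$ to $v_{c_{m,n}}$ through gates that occur in $c_{m,n}$ and contain $z_n$. Since $z_n$ does not occur in $c_{m,n'}$ for $n'\neq n$, these $\Lambda$ paths are edge disjoint. So $t(k',G,[m])$ is a terminal for every class $k'$, and \eqref{eq:decode} gives $D_{k'}\subseteq\spn\{\beta_e\}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Suppose that the specification is sufficient and violates the random coding condition. Since $D\neq0$, Lemma~\ref{lem:absorb} gives $D=\spn\{\beta_{e_n}\}$ for every $n$. Hence $\dim D=1$ and $V=D$. By \eqref{eq:norm}, $r_i=1$ for all $i$, and $A=[m]$ because $D\subseteq W_A$. Lemma~\ref{lem:hidden} now gives
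\[ m-1=r(A)-1=\dim V=1 . \]
So the specification is exceptional. Together with Lemma~\ref{lem:random}, this proves the theorem.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:sum}]
With $\lambda$ paths per pair, the random coding condition reads $\lambda\geq mr$. This gives the first assertion.

For the second, take $\lambda=mr-1$. The network $\mathcal G$ does not depend on the field, and the equations in Claim~\ref{claim:compact} have integer coefficients. Suppose that every finite set of terminals of $\mathcal G$ could be served over some field. The proof of Claim~\ref{claim:compact}, with $\mathbb Z$ in place of $F$, would then give a solution of $\mathcal G$ over some field $K$. We have just shown that no such solution exists. So some finite part of $\mathcal G$ has no solution over any field.
\end{IEEEproof}

\section{Codes that are not scalar linear}
\label{sec:other}

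\subsection{Differentiable codes}

Suppose that each source observes one real number and each edge carries one real number. In a {\em differentiable code}, the encoding and decoding functions are arbitrary differentiable functions of their inputs.

\begin{corollary}
\label{cor:smooth}
Let $m\geq3$. With $m$ edge disjoint paths per source-terminal pair, a differentiable code can deliver any differentiable function $f:\mathbb R^m\to\mathbb R$ to all terminals. There is a network with $m-1$ edge disjoint paths per pair in which this is impossible for every $f$ whose partial derivatives are all nonzero at some point.
\end{corollary}
\begin{IEEEproof}
By Lemma~\ref{lem:random} over $\mathbb R$, with $m$ paths each terminal can recover all the sources and evaluate $f$. For the converse, take the network of Corollary~\ref{cor:sum} with $r=1$. Suppose that a differentiable code delivers $f$, and consider a point at which the partial derivatives $a_1,\dots,a_m$ of $f$ are nonzero. Replace each encoding and decoding function by its derivative at the inputs it receives there. By the chain rule, this scalar linear code delivers $\sum_i a_iX_i$. Rescaling the sources turns it into a solution for the sum, a contradiction.
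\end{IEEEproof}

\subsection{Arbitrary block codes}

Let $F$ be a finite field with $q$ elements. In a {\em block code}, each source observes $b$ independent uniform symbols, each edge carries $b'$ symbols, and the nodes apply arbitrary functions. A rate $R$ is {\em achievable} if there are block codes with $b\to\infty$ and $b/b'\to R$ whose probability of error tends to zero.

For $m$ sources and $n$ terminals, $\min(m,n)$ paths per pair make rate one achievable for the sum. This follows from Lemma~\ref{lem:random} and reversal \cite{rd}. The next result shows that this order of growth is correct for all codes. Like the networks of \cite{tr}, the network below consists of a layer of bottleneck edges together with direct edges.

\begin{proposition}
\label{prop:block}
Let $\mu=\min(m,n)\geq3$ and $N=\mu-2$. There is a network with $m$ sources, $n$ terminals and at least $N/4-\sqrt{N\ln\mu}$ edge disjoint paths per source-terminal pair, in which every achievable rate for the sum is at most $(\mu-2)/(\mu-1)$.
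\end{proposition}
\begin{IEEEproof}
Choose subsets $A_1,\dots,A_N$ of $[\mu]$ independently and uniformly. For $i\neq j$, the number of indices $h$ with $i\in A_h$ and $j\notin A_h$ is binomial with mean $N/4$. By Hoeffding's inequality, it is less than $N/4-\sqrt{N\ln\mu}$ with probability at most $\mu^{-2}$. So we can fix the sets so that this happens for no ordered pair.

Take $N$ edges $(u_h\to v_h)$. For $i,j\in[\mu]$, join $s_i$ to $u_h$ if $i\in A_h$, and join $v_h$ to $t_j$ if $j\notin A_h$. Add $N$ parallel edges to $t_j$ from $s_j$ and from each $s_i$ with $i>\mu$. Any further terminals are copies of $t_1$. This network has the stated connectivity.

Let $Y$ be the content of the $N$ edges $(u_h\to v_h)$, and let $Y_j$ be the part with $j\notin A_h$. Put $Z_j=\sum_{i\in[\mu]\setminus\{j\}}X_i$. The sources joined directly to $t_j$ are independent of $(Y_j,Z_j)$, and given these sources the total sum determines $Z_j$. So if each terminal errs with probability at most $\varepsilon$, Fano's inequality gives
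\[ H(Z_j\mid Y)\leq H(Z_j\mid Y_j)\leq1+\varepsilon b\log_2q . \]
The linear forms $Z_1,\dots,Z_{\mu-1}$ are linearly independent over every field. Indeed, if $\sum_{j<\mu}a_jZ_j=0$, then the coefficient of $X_\mu$ gives $\sum_j a_j=0$, and the coefficient of $X_j$ then gives $a_j=0$. Therefore
\begin{align*}
Nb'\log_2q&\geq I(Y;Z_1,\dots,Z_{\mu-1})\\
&\geq(\mu-1)\big((1-\varepsilon)b\log_2q-1\big).
\end{align*}
Letting $b\to\infty$ and $\varepsilon\to0$ gives $R\leq N/(\mu-1)$.
\end{IEEEproof}

\section{Discussion and Future Work}
\label{sec:disc}

We have determined all the lower bounds on flows into individual terminals that guarantee a scalar linear solution, for linear requests and any number of terminals. Outside the two-source sum, a guarantee that a function can be computed is already a guarantee that the sources it involves can be decoded. Particular networks may do much better, but their advantage cannot be certified by such bounds alone. The exception also depends on acyclicity: the Appendix shows that it fails, for all zero-error codes, on a network with one directed cycle.

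We close with some questions that our methods leave open.
\begin{itemize}
\item Claim~\ref{claim:compact} gives no useful bound on the size of the unsolvable network. It would be interesting to know how many terminals are needed before the threshold for the sum reaches $m$.
\item For block codes we have located the threshold for the sum of unit-entropy sources only within a factor of about four. Theorem~\ref{thm:main} does not extend to block codes as stated. For example, suppose that there are three unit-entropy sources, that class $i$ requests $X_i$, and that the three classes are promised flows $2$, $4$ and $4$ from their own sources. The random coding condition fails, but time sharing succeeds because $1/2+1/4+1/4=1$.
\item We have assumed independent sources. If the sources observe overlapping linear functions of a common message, some of them may be redundant, and the proof of Lemma~\ref{lem:large} no longer applies. We do not know the list of exceptions in that setting.
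\end{itemize}

\appendix[Two sources on a directed cycle]

Consider the cycle $u_1\to v_1\to u_2\to v_2\to u_1$, together with edges $(s_i\to u_i)$ and $(v_i\to t_i)$ for $i=1,2$. Each source has a path to each terminal. Suppose that a causal code delivers $X_1+X_2\in F^b$ to both terminals without error in $b'$ time steps, where $|F|=q$. Let $Y_i$ be the sequence sent on $(u_i\to v_i)$. Each $Y_i$ determines the sum.

We use the standard rectangle argument from communication complexity. Each symbol of $Y_1$ is a function of $X_1$ and of earlier symbols of $Y_2$, and symmetrically for $Y_2$. So if the inputs $(X_1,X_2)$ and $(X_1',X_2')$ produce the same pair $(Y_1,Y_2)$, then by induction on time so does $(X_1,X_2')$. The three sums are then equal, which forces $X_1=X_1'$ and $X_2=X_2'$. Thus $(Y_1,Y_2)$ determines both inputs.

Let $n_i(z)$ be the number of values that $Y_i$ takes on the $q^b$ inputs with sum $z$. Then $n_1(z)n_2(z)\geq q^b$ for each $z$, and $\sum_zn_i(z)\leq q^{b'}$ for each $i$. Hence
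\[ 2q^{b'}\geq\sum_z\big(n_1(z)+n_2(z)\big)\geq2q^{3b/2}, \]
and the rate $b/b'$ is at most $2/3$.

\end{document}
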